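\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\D}{\mathcal{D}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The pressure alone controls blowup]{The pressure alone controls blowup for the 3D full compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the breakdown of strong solutions to the three-dimensional full compressible Navier--Stokes equations for an ideal polytropic gas, in the whole space and in bounded domains with a no-slip, insulated wall. If $3\lambda+2\mu>0$ and the initial temperature is bounded away from zero, we prove that a singularity at a finite time $T^*$ forces
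\[
\int_0^{T^*}\norm{P(t)}_{L^\infty}\,dt=\infty .
\]
No upper bound on the density is assumed, and this integral is invariant under the two-parameter scaling group of the system. For all physical viscosities and all nonnegative initial temperatures, the same conclusion holds with $\rho(1+\theta)$ in place of $P$. This sharpens the theorem of Feireisl, Wen and Zhu (Math. Ann. 390 (2024): 1201--1248) that confirmed Nash's conjecture. The main tool is an elliptic inequality, independent of the density, in which viscous heating controls the velocity gradient. Large data and initial vacuum are allowed.
\end{abstract}

\maketitle

\section{Introduction}

A viscous, heat-conducting, ideal polytropic gas filling a domain $\Omega\subset\R^3$ obeys the system
\begin{equation}\label{eq}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\rho\dot u+\nabla P=\La u,\\
c_v\rho\dot\theta+P\dv u=\kappa\Delta\theta+Q.
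\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$. The pressure is $P=R\rho\theta$, the material derivative is $\dot f=\pa_tf+u\cdot\nabla f$, and
\[
\La u=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\qquad Q=2\mu|\D_0(u)|^2+\mu_b(\dv u)^2 .
\]
Here $\D_0(u)=\frac12(\nabla u+\nabla u^t)-\frac13(\dv u)I$ is the trace-free deformation tensor. The constants $R,c_v,\kappa$ are positive, and the viscosities satisfy
\begin{equation}\label{visc}
\mu>0,\qquad \mu_b:=\lambda+\tfrac23\mu\ge0 .
\end{equation}
We prescribe $(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)$ and consider two problems.
\begin{itemize}
\item Cauchy problem: for constants $\tilde\rho,\tilde\theta\ge0$,
\begin{equation}\label{cauchy}
\Omega=\R^3,\qquad(\rho,u,\theta)\to(\tilde\rho,0,\tilde\theta)\ \text{ as }|x|\to\infty .
\end{equation}
\item Dirichlet problem: $\Omega$ is bounded, connected and smooth, and
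\begin{equation}\label{dirichlet}
u=0,\qquad\pa_n\theta=0\quad\text{on }\pa\Omega .
\end{equation}
In this case we set $\tilde\rho=\tilde\theta=0$.
\end{itemize}

Local existence for \eqref{eq} goes back to Nash \cite{Nash62}, and to Cho and Kim \cite{CK} when vacuum is present. Solutions are global near an equilibrium \cite{MN}, and more generally when the energy is small \cite{Hoff97,HL18}. Large solutions need not be global. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed implosions for the isentropic equations, and a recent preprint of Gu and Huang \cite{GH} does so for \eqref{eq}.

It is therefore natural to ask which quantity must become large at a singularity. Nash \cite{Nash58} conjectured that a flow stays smooth unless the density or the temperature becomes infinite. The following results are closest to ours. Each lists conditions on $(0,T)$ under which a strong solution continues beyond $T$.
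\begin{itemize}
\item Fan--Jiang--Ou \cite{FJO}: $\nabla u\in L^1_tL^\infty_x$ and $\theta\in L^\infty_{t,x}$, provided $\lambda<7\mu$.
\item Sun--Wang--Zhang \cite{SWZ2}: $\rho,\rho^{-1},\theta\in L^\infty_{t,x}$, provided $\lambda<7\mu$. Wen--Zhu \cite{WZ13} removed $\rho^{-1}$ for $\lambda<3\mu$.
\item Huang--Li--Wang \cite{HLW} and Huang--Li \cite{HL13}: $u$ lies in a Serrin class, and $\dv u\in L^1_tL^\infty_x$ or $\rho\in L^\infty_{t,x}$, respectively.
\item Wen--Zhu \cite{WZ17}: $\rho\in L^\infty_{t,x}$ and $P\in L^4_tL^{12/5}_x$, provided $\lambda<3\mu$.
\item Feireisl--Wen--Zhu \cite{FWZ}: for all viscosities \eqref{visc},
\begin{equation}\label{fwz}
\rho\in L^\infty_{t,x},\qquad\theta-\tilde\theta\in L^s_tL^r_x,\qquad\tfrac2s+\tfrac3r\le2,\quad r>\tfrac32 .
\end{equation}
This settled Nash's conjecture. The case $\lambda<3\mu$ had been treated by Jiu--Wang--Ye \cite{JWY}.
\item Xie--Xu--Zhang \cite{XXZ}: the criteria of \cite{HL13,FWZ} with weak $L^r$ spaces, and with Navier-slip boundary conditions.
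\end{itemize}

All of these criteria bound the density from above, either directly or through $\dv u\in L^1_tL^\infty_x$. Choe and Yang \cite{CY} need only $\rho\in L^\infty_tL^\delta_x$, but they also assume bounds on $\dv u$ and $\Delta\theta$. A criterion that assumes bounded density says nothing about an implosion. It also respects only part of the symmetry of \eqref{eq}, which is invariant under
\begin{equation}\label{scaling}
(\rho,u,\theta)\mapsto\Big(\frac{a^2}{b}\rho,\ \frac ba u,\ \frac{b^2}{a^2}\theta\Big)(ax,bt),\qquad a,b>0 .
\end{equation}
The norm $\norm{\rho}_{L^\infty}$ is preserved only when $b=a^2$. The pressure, on the other hand, is mapped to $bP(ax,bt)$, so its norm in $L^1_tL^\infty_x$ is preserved for all $a$ and $b$. The purpose of this paper is to show that this one norm controls the solution.

We write $\int f=\int_\Omega f\,dx$, $\norm{f}_r=\norm{f}_{L^r(\Omega)}$, $D^{2,r}=\{f:\nabla^2f\in L^r\}$ and $\tilde P=R\tilde\rho\tilde\theta$. The energy spaces for the velocity and the temperature are
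\[
V=W=\{f\in L^6:\nabla f\in L^2\}\ \text{ if }\Omega=\R^3,\qquad V=H^1_0,\ \ W=H^1\ \text{ if $\Omega$ is bounded.}
\]
We work in the solution class of \cite{FWZ,XXZ}.

\begin{defi}[Strong solutions]\label{def}
Let $q\in(3,6]$. A triple $(\rho,u,\theta)$ with $\rho\ge0$ is a strong solution on $[0,T]$ if it solves \eqref{eq} almost everywhere, satisfies \eqref{cauchy} or \eqref{dirichlet}, and
\begin{gather*}
\rho-\tilde\rho\in C([0,T];H^1\cap W^{1,q}),\qquad\rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta-\tilde\theta)\in C([0,T];(V\times W)\cap D^{2,2})\cap L^2(0,T;D^{2,q}),\\
(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2),\qquad(u_t,\theta_t)\in L^2(0,T;V\times W).
\end{gather*}
\end{defi}

\noindent\textbf{Initial data.} Throughout, $\rho_0\ge0$ is not identically zero, $\theta_0\ge0$, and
\[
\rho_0-\tilde\rho\in H^1\cap W^{1,q},\qquad(u_0,\theta_0-\tilde\theta)\in(V\times W)\cap D^{2,2},\qquad\sqrt{\rho_0}\,(u_0,\theta_0-\tilde\theta)\in L^2 .
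\]
The data satisfy the boundary conditions and the usual compatibility conditions
\[
\La u_0-\nabla(R\rho_0\theta_0)\in\sqrt{\rho_0}\,L^2,\qquad\kappa\Delta\theta_0+Q|_{t=0}\in\sqrt{\rho_0}\,L^2 .
\]
We refer to \cite{CK,FWZ} for the local theory, and denote the maximal time of existence by $T^*$.

Our first theorem holds for all viscosities \eqref{visc}.

\begin{thm}\label{thm1}
Let $(\rho,u,\theta)$ be a strong solution of the Cauchy problem or of the Dirichlet problem. If $T^*<\infty$, then
\begin{equation}\label{goal1}
\int_0^{T^*}\norm{\rho(1+\theta)}_\infty\,dt=\infty .
\end{equation}
\end{thm}

\begin{rem}
By H\"older's inequality, for every $\alpha\in[1,\infty]$ with conjugate exponent $\alpha'$,
\[
\norm{\rho}_{L^\alpha(0,T^*;L^\infty)}+\norm{\theta}_{L^{\alpha'}(0,T^*;L^\infty)}=\infty .
\]
The case $\alpha=\infty$ is \eqref{fwz} with $r=\infty$. The other cases allow unbounded density. For instance, bounds $\rho\le C(T^*-t)^{-a}$ and $\theta\le C(T^*-t)^{-b}$ with $a,b\ge0$ are possible only if $a+b\ge1$. The theorem does not contain the cases $r<\infty$ of \eqref{fwz}.
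\end{rem}

When the bulk viscosity is positive, the pressure suffices.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, assume that $3\lambda+2\mu>0$ and $\inf_\Omega\theta_0>0$. If $T^*<\infty$, then
\begin{equation}\label{goal2}
\int_0^{T^*}\norm{P}_\infty\,dt=\infty .
\end{equation}
\end{thm}

\begin{rem}
Nash's conjecture asserts that one of the two thermodynamic variables blows up. Theorem \ref{thm2} asserts that their product does, at a rate that is not integrable in time. It has the form of the Beale--Kato--Majda criterion \cite{BKM}, with the pressure in the role of the vorticity, and it involves no derivatives. To our knowledge it is the first criterion for \eqref{eq} in terms of a single thermodynamic quantity. For isentropic flow, the corresponding result of \cite{SWZ1} requires $\lambda<7\mu$.
\end{rem}

\begin{rem}
The exponents in \eqref{goal2} are critical. A solution that is self-similar with respect to \eqref{scaling} has $\norm{P(t)}_\infty=c/(T^*-t)$, whatever its similarity exponent. In the implosions of \cite{GH}, the central temperature grows like $(T^*-t)^{-b}$ with $b<1$, so it is integrable in time. Their central pressure grows like $(T^*-t)^{-b\gamma/(\gamma-1)}$, where $\gamma=1+R/c_v$. The condition that makes dissipation negligible in that construction is exactly $b\gamma/(\gamma-1)>1$.
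\end{rem}

\begin{rem}
We do not know whether \eqref{goal2} holds in the borderline case $3\lambda+2\mu=0$, where we obtain only \eqref{goal1}. Navier-slip boundary conditions are not treated here.
\end{rem}

We now describe the proof. The arguments of \cite{FWZ,XXZ} first estimate $\int(|\nabla u|^2+\rho\theta^2)$. At that level the coupling terms use the density and the temperature separately. We start one level higher, with Hoff's material derivative estimates \cite{Hoff95,Hoff97}, and insert the weight $\Theta=1+\theta$:
\[
\int\Big(\rho|\dot u|^2+\frac{\rho\dot\theta^2}{\Theta}\Big).
\]
The second term resembles a Fisher information. Because of this weight, viscous heating enters its evolution with a favorable sign.

The main remaining term is $\int|\nabla u|^4$. We control it by an inequality that holds at each fixed time (Proposition \ref{key}) and has the form
\begin{equation}\label{keyintro}
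\int|\nabla u|^4\le C\int\big(\Theta|\rho\dot u|^2+|\rho\dot\theta|^2\big)+\text{pressure terms}.
\end{equation}
The integral on the right is at most $\norm{\rho\Theta}_\infty$ times our functional, so the resulting Gronwall inequality is linear. The reason for \eqref{keyintro} is the following. If the strain has size $\sigma$ on a ball of radius $r$, and $\rho\dot\theta$ is too small to absorb the heat produced, then $\Theta\ge cr^2\sigma^2$ on that whole ball. The weighted norm of $\rho\dot u$ then controls the strain at all smaller scales. The idea of using viscous heating to estimate the velocity comes from \cite{FWZ}, where it is applied to $\int\rho|u|^4$. The inequality \eqref{keyintro} appears to be new.

One cubic term is not controlled by the heating when $\mu_b=0$. We handle it by making the weight slightly concave. This costs a factor $\log\sup\Theta$, which is recovered at the end.

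Section \ref{s2} contains the elliptic estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s3} and \ref{s4}.

\section{Preliminary}\label{s2}

The letters $C$ and $c$ denote positive constants that depend only on $\mu,\lambda,\kappa,R,c_v,q,\tilde\rho,\tilde\theta,\Omega$ and, in a bounded domain, on the total mass.

We use the theorem of Feireisl, Wen and Zhu only at the last step, and only in the case $r=s=\infty$ of \eqref{fwz}.

\begin{lem}[\cite{FWZ}]\label{cont}
For the Cauchy and Dirichlet problems above, with viscosities \eqref{visc}, $T^*<\infty$ implies $\sup_{t<T^*}(\norm{\rho(t)}_\infty+\norm{\theta(t)}_\infty)=\infty$.
\end{lem}

Some consequences of Definition \ref{def} will be used repeatedly. Let $T<T^*$. Since $\nabla u\in L^2(0,T;L^\infty)$, the flow $X(t)$ of $u$ consists of uniformly bi-Lipschitz homeomorphisms of $\Omega$, and $\rho(X(t),t)\det\nabla X(t)=\rho_0$. By Sobolev embedding,
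\begin{equation}\label{reg}
(\dot u,\dot\theta)\in L^2(0,T;V\times W),\qquad\sqrt\rho\,(\dot u,\dot\theta)\in L^\infty(0,T;L^2).
\end{equation}
Integration along the flow gives
\begin{equation}\label{flow}
\norm{\sqrt\rho(\theta-\tilde\theta)(t)}_2\le\norm{\sqrt{\rho_0}(\theta_0-\tilde\theta)}_2+\int_0^t\norm{\sqrt\rho\dot\theta}_2\,ds .
\end{equation}
Hence $P-\tilde P=R\rho(\theta-\tilde\theta)+R\tilde\theta(\rho-\tilde\rho)$ belongs to $H^1\cap L^\infty$. Testing the temperature equation with $\min\{\theta,0\}$ shows that $\theta\ge0$.

The next lemma collects known facts about the Lam\'e operator. See \cite{DM} for Green's matrix and \cite[Section 2]{SWZ1} for the remaining elliptic estimates.

\begin{lem}\label{lame}
(1) If $v\in V$ and $\La v=f\in L^2$, then $\nabla v(x)=\int\nabla_x\mathcal G(x,y)f(y)\,dy$ almost everywhere, where $|\nabla_x\mathcal G(x,y)|\le C|x-y|^{-2}$. In particular,
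\begin{equation}\label{vinf}
\norm{\nabla v}_\infty\le C\norm f_2^{1/2}\norm f_6^{1/2}.
\end{equation}
If $\Omega$ is bounded, then also $\norm{\nabla^2v}_q\le C\norm f_q$.

(2) If $\pi\in H^1$, the solution $z\in V$ of $\La z=\nabla\pi$ satisfies $\norm{\nabla z}_4\le C\norm\pi_4$. If $\Omega$ is bounded, $\pi\in W^{1,q}$ and $k>0$ is an upper bound for $|\pi|$, then
\begin{equation}\label{zinf}
\norm{\nabla z}_\infty\le Ck\log\big(e+\norm{\nabla\pi}_q/k\big).
\end{equation}

(3) For $v\in V$ we have $\norm{\nabla v}_4\le C\norm{\D_0(v)}_4$.
\end{lem}

Estimate \eqref{zinf} combines the $L^\infty$--BMO estimate and the logarithmic Sobolev inequality of \cite{SWZ1}, applied to $z/k$. For (3), extend $v$ by zero and apply Mikhlin's theorem to the identity $\dv\D_0(v)=\frac12\Delta v+\frac16\nabla\dv v$.

Let $d\in(0,\infty]$ be the diameter of $\Omega$. For a given $x\in\Omega$ we write $\Omega_r=\Omega\cap B_r(x)$ and
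\[
\M f(x)=\sup_{r>0}\Big(r^{-3}\int_{\Omega_r}|f|^{7/4}\Big)^{4/7}.
\]
By the Hardy--Littlewood theorem, $\M$ is bounded on $L^2$. Radii below are always finite.

\begin{lem}\label{local}
Let $v\in V$ and $\La v=f\in L^2$. Suppose that $\M f(x)<\infty$, and define $\nabla v(x)$ by the formula in Lemma \ref{lame}(1). Put $a(r)^2=r^{-3}\int_{\Omega_r}|\D_0(v)|^2$. Then, for $0<r\le d$,
\begin{equation}\label{localest}
|\D_0(v)(x)|\le Ca(r)+Cr\M(f1_{\Omega_r})(x).
\end{equation}
If $\Omega$ is bounded and $r=d$, the term $Ca(r)$ can be omitted.
\end{lem}

\begin{proof}
Write $v=v_1+v_2$, where $v_1\in V$ solves $\La v_1=f1_{\Omega_r}$. We use the bound on Green's matrix, summed over dyadic annuli, and the energy estimate $\norm{\nabla v_1}_2\le C\norm{f}_{L^{6/5}(\Omega_r)}$. They give
\[
|\nabla v_1(x)|+r^{-3/2}\norm{\nabla v_1}_2\le Cr\M(f1_{\Omega_r})(x).
\]
If $r=d$, then $v_2=0$ and we are done. In general it remains to prove
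\begin{equation}\label{v2}
|\D_0(v_2)(x)|\le Cr^{-3/2}\norm{\D_0(v_2)}_{L^2(\Omega_r)} .
\end{equation}
Note that $\La v_2=0$ in $\Omega_r$. If $B_{r/4}(x)\subset\Omega$, the entries of $\D_0(v_2)$ are biharmonic in this ball, and \eqref{v2} is the interior estimate.

Otherwise $|B_r(x)\setminus\Omega|\ge cr^3$. The extension of $v_2$ by zero then vanishes on a fixed proportion of $B_r(x)$. The trace-free Korn--Poincar\'e inequality \cite[Theorem 10.17]{FN}, rescaled to this ball, gives $\norm{v_2}_{L^2(\Omega_r)}\le Cr\norm{\D_0(v_2)}_{L^2(\Omega_r)}$. Now \eqref{v2} follows from the local boundary estimate $|\nabla v_2(x)|\le Cr^{-5/2}\norm{v_2}_{L^2(\Omega_r)}$ for the Dirichlet problem.
\end{proof}

We call a function $\Theta$ \emph{admissible} if it is bounded, $\Theta\ge1$, $\nabla\Theta\in H^1$, and $\pa_n\Theta=0$ on $\pa\Omega$.

\begin{lem}\label{heat}
Let $\Theta$ be admissible.

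(1) Suppose that $-\Delta\Theta\ge b-g$, where $b,g\in L^2$ are nonnegative. Then, for $x\in\Omega$ and $0<r\le d$,
\[
\inf_{\Omega_r}\Theta\ge r^2\Big(c\,r^{-3}\int_{\Omega_r}b-C\M g(x)\Big).
\]

(2) We have $\int|\nabla\Theta|^4\Theta^{-2}\le C\norm{\Delta\Theta}_2^2$.
\end{lem}

\begin{proof}
(1) Let $k_s$ be the Neumann heat kernel of $\Omega$. For $0<s\le d^2$ it satisfies (see \cite{GS})
\[
cs^{-3/2}e^{-C|y-z|^2/s}\le k_s(y,z)\le Cs^{-3/2}e^{-c|y-z|^2/s}.
\]
Hence $K=\int_0^{r^2}k_s\,ds$ satisfies $K\ge c/r$ on $\Omega_r\times\Omega_r$, and $K(y,z)\le C|y-z|^{-1}e^{-c|y-z|^2/r^2}$ everywhere. Since $e^{r^2\Delta}\Theta\ge0$, for $y\in\Omega_r$ we have
\[
\Theta(y)=e^{r^2\Delta}\Theta(y)-\int K(y,z)\Delta\Theta(z)\,dz\ge\frac cr\int_{\Omega_r}b-\int K(y,z)g(z)\,dz .
\]
In the last integral, the set $\Omega_{2r}$ contributes at most $Cr^2\M g(x)$, by H\"older's inequality with exponents $7/3$ and $7/4$. For $j\ge1$, the set $\Omega_{2^{j+1}r}\setminus\Omega_{2^jr}$ contributes at most $C4^je^{-c4^j}r^2\M g(x)$. Summing over $j$ proves (1).

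(2) This inequality is classical; compare \cite{LV}. Integration by parts gives
\[
\int\frac{|\nabla\Theta|^4}{\Theta^2}=\int\frac{\dv(|\nabla\Theta|^2\nabla\Theta)}{\Theta}\le C\Big(\int\frac{|\nabla\Theta|^4}{\Theta^2}\Big)^{1/2}\norm{\nabla^2\Theta}_2 ,
\]
and $\norm{\nabla^2\Theta}_2\le C\norm{\Delta\Theta}_2$.
\end{proof}

We can now prove the key inequality. As in Hedberg's method \cite{Hed}, the radius is chosen separately at each point.

\begin{prop}\label{key}
Let $u\in V\cap D^{2,2}$, $f\in L^2$, $\pi\in H^1$ and $0\le g\in L^2$, and let $\Theta$ be admissible. Suppose that
\[
\La u=f+\nabla\pi,\qquad-\kappa\Delta\Theta\ge2\mu|\D_0(u)|^2-g .
\]
Then
\[
\int|\nabla u|^4\le C\int\big(\Theta|f|^2+g^2+\pi^4\big).
\]
\end{prop}

\begin{proof}
Following \cite{SWZ1}, write $u=v+z$ with $v,z\in V$, $\La z=\nabla\pi$ and $\La v=f$. Then
\[
-\kappa\Delta\Theta\ge\mu|\D_0(v)|^2-g_1,\qquad g_1:=g+2\mu|\nabla z|^2 ,
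\]
and $\norm{g_1}_2^2\le C\int(g^2+\pi^4)$. If $f=0$, then $u=z$ and Lemma \ref{lame}(2) gives the result. Assume that $f\ne0$, and put
\[
H=\M g_1+\M(\sqrt\Theta f)>0 .
\]
We claim that
\begin{equation}\label{pointwise}
|\D_0(v)(x)|^2\le CH(x)\quad\text{for almost every }x .
\end{equation}

Fix a Lebesgue point $x$ of $|\D_0(v)|^2$ at which $H=H(x)$ is finite. Define $a(r)$ as in Lemma \ref{local}. By Lemma \ref{heat}(1), there are constants $c_1,c_2>0$ such that
\begin{equation}\label{hot}
\inf_{\Omega_r}\Theta\ge r^2\big(c_1a(r)^2-c_2H\big),\qquad0<r\le d .
\end{equation}
Put $\Lambda=2c_2/c_1$. The function $a$ is continuous, so one of the following three cases occurs.
\begin{itemize}
\item $a(r)^2<\Lambda H$ for all $r$. Letting $r\to0$ gives \eqref{pointwise}.
\item $a(r)^2=\Lambda H$ for some $r$. We fix such an $r$.
\item $a(r)^2>\Lambda H$ for all $r$. Then $\Omega$ is bounded, since otherwise $a(r)\to0$ as $r\to\infty$. We take $r=d$.
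\end{itemize}
In the last two cases, \eqref{hot} gives $\Theta\ge c_2r^2H$ on $\Omega_r$. Therefore
\[
r\M(f1_{\Omega_r})(x)\le(c_2H)^{-1/2}\M(\sqrt\Theta f)(x)\le CH^{1/2}.
\]
The term $a(r)$ in \eqref{localest} equals $(\Lambda H)^{1/2}$ in the second case and can be omitted in the third. This proves \eqref{pointwise}.

Finally, Lemma \ref{lame}(3) and the maximal inequality give
\[
\norm{\nabla v}_4^4\le C\norm H_2^2\le C\int(g_1^2+\Theta|f|^2).
\]
Adding the estimate for $\nabla z$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

Put $\Theta=1+\theta$ and $p(t)=1+\norm{\rho\Theta}_\infty$. We argue by contradiction and assume that
\begin{equation}\label{assume}
T^*<\infty,\qquad\int_0^{T^*}p\,dt<\infty .
\end{equation}
Let $U=(\nabla u,\,P-\tilde P,\,\rho-\tilde\rho)$, and define
\begin{align*}
Y&=1+\int\Big(\rho|\dot u|^2+\frac{\rho\dot\theta^2}{\Theta}+|U|^2+|U|^3\Big),\\
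F&=\int\Big(|U|^2+|U|^4+\rho^2\dot\theta^2+\frac{|\nabla\theta|^4}{\Theta^2}\Big).
\end{align*}
Fix $T<T^*$. The quantities
\[
M=\sup_{\Omega\times[0,T]}\Theta,\qquad N=\operatorname*{ess\,sup}_{[0,T]}Y+\int_0^T\norm{\nabla\dot u}_2^2\,dt
\]
are finite, and we shall bound them independently of $T$. We write $C_*$ for constants that may depend on the solution, but not on $T$. Inequalities at a fixed time hold for almost every $t\in(0,T)$.

\subsection{Estimates at a fixed time}
We record the pointwise bounds
\begin{equation}\label{pt}
\rho\Theta\le C(1+|U|),\qquad|P-\tilde P|+|\rho-\tilde\rho|\le Cp,\qquad|\Delta\theta|\le C(\rho|\dot\theta|+|U|+|U|^2).
\end{equation}

\begin{lem}\label{lemF}
We have $F+\norm{\Delta\theta}_2^2\le CpY$.
\end{lem}

\begin{proof}
By the definitions of $p$ and $Y$, and by \eqref{pt},
\begin{equation}\label{easy}
\int\big(\Theta\rho^2|\dot u|^2+\rho^2\dot\theta^2+|U|^2+|P-\tilde P|^4+|\rho-\tilde\rho|^4\big)\le CpY .
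\end{equation}
Apply Proposition \ref{key} with $f=\rho\dot u$, $\pi=P-\tilde P$ and $g=c_v\rho|\dot\theta|+P|\dv u|$. This gives
\[
\norm{\nabla u}_4^4\le CpY+C\int\big(|P-\tilde P|^2+\tilde P^2\big)|\nabla u|^2\le CpY+\tfrac12\norm{\nabla u}_4^4 .
\]
Thus $\int|U|^4\le CpY$. Then \eqref{pt} gives $\norm{\Delta\theta}_2^2\le CpY$, and Lemma \ref{heat}(2) bounds the last term of $F$.
\end{proof}

\subsection{Estimates on the material derivatives}
We use the convention $(\nabla u)_{ij}=\pa_ju_i$, and set
\[
S(A)=\mu(A+A^t)+\lambda(\tr A)I,\qquad\Sigma=S(\nabla u)-(P-\tilde P)I .
\]
Then $Q=S(\nabla u):\nabla u$ and $|S(\nabla u)|^2\le CQ$. For $v\in V$ and $\psi\in W$ with $\sqrt\rho v,\sqrt\rho\psi\in L^2$, the equations give
\begin{align}
\int\rho\dot u\cdot v&=-\int\Sigma:\nabla v,\label{w1}\\
\int c_v\rho\dot\theta\psi&=-\kappa\int\nabla\theta\cdot\nabla\psi+\int(Q-P\dv u)\psi .\label{w2}
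\end{align}
Choose test functions that are transported by the flow, so that $\dot v=0$ and $\dot\psi=0$. We differentiate \eqref{w1} and \eqref{w2} in time, using
\begin{equation}\label{comm}
(\pa_jf)^{\cdot}=\pa_j\dot f-\pa_ju\cdot\nabla f,\qquad\dot\rho=-\rho\dv u,\qquad\dot P=R\rho\dot\theta-P\dv u .
\end{equation}
The result is
\begin{align}
\frac d{dt}\int\rho\dot u\cdot v&=-\int\big(S(\nabla\dot u)+E_1\big):\nabla v,\label{d1}\\
\frac d{dt}\int c_v\rho\dot\theta\psi&=-\kappa\int(\nabla\dot\theta+B\nabla\theta)\cdot\nabla\psi+\int E_2\psi,\label{d2}
\end{align}
where $B=(\dv u)I-\nabla u-\nabla u^t$ and
\begin{align*}
E_1&=-S\big((\nabla u)^2\big)-\dot PI+\Sigma\big((\dv u)I-\nabla u^t\big),\\
E_2&=\big(2S(\nabla u)-PI\big):\big(\nabla\dot u-(\nabla u)^2\big)+Q\dv u-R\rho\dot\theta\dv u .
\end{align*}
In particular,
\begin{equation}\label{E}
\begin{aligned}
|E_1|&\le C\big(|U|+|U|^2+\rho|\dot\theta|\big),\\
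|E_2|&\le C(Q^{1/2}+P)\big(|\nabla\dot u|+|\nabla u|^2\big)+R\rho|\dot\theta||\dv u| .
\end{aligned}
\end{equation}

We shall test \eqref{d1} with $\dot u$, and \eqref{d2} with $\dot\theta/\phi(\Theta)$ for a smooth function $\phi\ge1$. This is justified as follows. Let $V_0=V\cap L^2(\rho_0dx)$ and $W_0=W\cap L^2(\rho_0dx)$. In Lagrangian coordinates, \eqref{reg} gives $(\dot u,\dot\theta)\in L^2(0,T;V_0\times W_0)$. By \eqref{d1}--\eqref{E}, $\pa_t(\rho_0\dot u,\rho_0\dot\theta)$ lies in the dual of this space. Multiplication by $1/\phi(\Theta)$ is bounded on $W_0$, because $\nabla\theta\in L^\infty(0,T;L^3)$. Moreover, $\rho|\dot\theta|^3$ is integrable in space-time by \eqref{reg}. We may therefore mollify $\dot u$ and $\dot\theta$ in time, apply the chain rule, and pass to the limit. The functionals below are then absolutely continuous, after modification on a null set of times.

\begin{lem}\label{lemu}
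We have
\[
\frac d{dt}\int\big(\rho|\dot u|^2+|U|^2+|U|^3\big)+\mu\norm{\nabla\dot u}_2^2\le CF .
\]
\end{lem}

\begin{proof}
Since $\dot u\in V$ and $\mu+\lambda>0$, we have $\int S(\nabla\dot u):\nabla\dot u\ge\mu\norm{\nabla\dot u}_2^2$. Thus \eqref{d1} and \eqref{E} give
\[
\frac d{dt}\int\rho|\dot u|^2+2\mu\norm{\nabla\dot u}_2^2\le2\int|E_1||\nabla\dot u|\le\frac\mu2\norm{\nabla\dot u}_2^2+CF .
\]
By \eqref{comm}, $|\dot U|\le C(|\nabla\dot u|+\rho|\dot\theta|+|U|+|U|^2)$. Hence
\[
\frac d{dt}\int(|U|^2+|U|^3)\le C\int\big((|U|+|U|^2)|\dot U|+|U|^3+|U|^4\big)\le\frac\mu2\norm{\nabla\dot u}_2^2+CF .
\]
Adding the two inequalities proves the lemma.
\end{proof}

For the temperature we set
\[
\ell=2+\log M,\qquad\phi=\Theta^{1-1/\ell},\qquad\zeta=\dot\theta/\phi .
\]
Primes on $\phi$ denote derivatives with respect to $\Theta$. Since $1\le\Theta\le e^\ell$ on $[0,T]$,
\begin{equation}\label{phi}
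\frac\Theta e\le\phi\le\Theta,\qquad\frac1{2e}\le\phi'\le1,\qquad-\phi''\ge\frac1{2e\ell\Theta}.
\end{equation}

\begin{lem}\label{lemth}
There is a constant $C_1$, independent of $\ell$, such that
\[
\frac d{dt}\int\frac{c_v\rho\dot\theta^2}{\phi}\le C_1\norm{\nabla\dot u}_2^2+C_1\ell F .
\]
\end{lem}

\begin{proof}
By \eqref{d2} and the chain rule,
\[
\frac d{dt}\int\frac{c_v\rho\dot\theta^2}{\phi}=-2\kappa\int(\nabla\dot\theta+B\nabla\theta)\cdot\nabla\zeta+2\int E_2\zeta-\int c_v\rho\dot\theta\,\phi'\zeta^2 .
\]
The identity \eqref{w2} also holds for $\psi=\phi'\zeta^2$ and for $\psi=\zeta|\zeta|$. Indeed, for these functions $\psi\in L^3$ and $\nabla\psi\in L^{3/2}$, while $\nabla\theta\in L^3$, and all the terms are integrable. The first choice gives
\[
-\int c_v\rho\dot\theta\,\phi'\zeta^2=\kappa\int\big(2\phi'\zeta\nabla\theta\cdot\nabla\zeta+\phi''\zeta^2|\nabla\theta|^2\big)-\int(Q-P\dv u)\phi'\zeta^2 .
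\]
Since $\nabla\dot\theta=\phi\nabla\zeta+\phi'\zeta\nabla\theta$, the terms containing $\zeta\nabla\theta\cdot\nabla\zeta$ cancel. We obtain
\begin{equation}\label{identity}
\begin{aligned}
\frac d{dt}\int\frac{c_v\rho\dot\theta^2}{\phi}&+\int\big(2\kappa\phi|\nabla\zeta|^2-\kappa\phi''\zeta^2|\nabla\theta|^2+\phi'Q\zeta^2\big)\\
&=-2\kappa\int B\nabla\theta\cdot\nabla\zeta+2\int E_2\zeta+\int\phi'P\zeta^2\dv u .
\end{aligned}
\end{equation}
By \eqref{phi}, the second integral on the left is at least $c\Gamma$, where
\[
\Gamma=\int\Big(\Theta|\nabla\zeta|^2+\frac{\zeta^2|\nabla\theta|^2}{\ell\Theta}+Q\zeta^2\Big).
\]

Put $I_1=\int\rho\Theta\zeta^2|\dv u|$. We estimate the right side of \eqref{identity} using \eqref{E} and the bound $P|\zeta|\le C\rho|\dot\theta|$. For any $\delta>0$,
\begin{align*}
\int|B||\nabla\theta||\nabla\zeta|&\le\delta\Gamma+C_\delta\int|\nabla u|^2\frac{|\nabla\theta|^2}\Theta\le\delta\Gamma+C_\delta F,\\
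\int\big(|E_2\zeta|+P\zeta^2|\dv u|\big)&\le\delta\Gamma+C_\delta\big(\norm{\nabla\dot u}_2^2+F\big)+CI_1 .
\end{align*}
It therefore suffices to show that
\begin{equation}\label{I1}
I_1\le\delta\Gamma+C_\delta\ell F .
\end{equation}

Let $I_2=\int\rho\Theta|\zeta|^3$. Taking $\psi=\zeta|\zeta|$ in \eqref{w2}, we find
\[
I_2\le C\int\big(|\zeta||\nabla\zeta||\nabla\theta|+Q\zeta^2\big)+CI_1\le C\ell^{1/2}\Gamma+CI_1 .
\]
By \eqref{pt}, $\int\rho\Theta|\dv u|^3\le CF$. H\"older's and Young's inequalities now give
\[
I_1\le CI_2^{2/3}F^{1/3}\le C\Gamma^{2/3}(\ell F)^{1/3}+CI_1^{2/3}F^{1/3}\le\tfrac12\big(I_1+\delta\Gamma\big)+C_\delta\ell F .
\]
This proves \eqref{I1}. Choosing $\delta$ small completes the proof.
\end{proof}

\begin{cor}\label{corN}
Under \eqref{assume}, we have $N\le C_*M^{1/4}$.
\end{cor}

\begin{proof}
Define
\[
Z=1+\int\Big(\rho|\dot u|^2+\frac{\mu}{2C_1}\frac{c_v\rho\dot\theta^2}{\phi}+|U|^2+|U|^3\Big).
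\]
By \eqref{phi}, $cY\le Z\le CY$. Lemmas \ref{lemF}--\ref{lemth} give
\[
Z'+\frac\mu2\norm{\nabla\dot u}_2^2\le C_2\,\ell\,p\,Z ,
\]
where $C_2$ does not depend on $T$ or $\ell$. By \eqref{assume}, we can choose $t_0\in(0,T^*)$, independently of $T$, so that $C_2\int_{t_0}^{T^*}p\,dt\le\frac14$.

The contribution of $[0,t_0]$ to $N$ is at most $C_*$, by Definition \ref{def} and \eqref{reg}. For $t_0\le t\le T$, Gronwall's inequality gives
\[
Z(t)+\frac\mu2\int_{t_0}^t\norm{\nabla\dot u}_2^2\,ds\le Z(t_0)e^{\ell/4}\le C_*M^{1/4}.\qedhere
\]
\end{proof}

\subsection{Upper bounds for the density and the temperature}

\begin{lem}\label{lemrho}
Under \eqref{assume}, we have $\log(e+\norm{\rho(t)}_\infty)\le C_*N$ for $0\le t\le T$.
\end{lem}

\begin{proof}
Put $h=pY+\norm{\nabla\dot u}_2^2$. Then $h\ge p\ge1$ and $\int_0^Th\,dt\le C_*N$. Write $u=v+z$ with $\La v=\rho\dot u$ and $\La z=\nabla(P-\tilde P)$. We have $\norm{\rho\dot u}_2^2\le pY$ and $\norm{\rho\dot u}_6\le Cp\norm{\nabla\dot u}_2$. Hence \eqref{vinf} gives
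\begin{equation}\label{vh}
\norm{\nabla v}_\infty\le C(pY)^{1/4}p^{1/2}\norm{\nabla\dot u}_2^{1/2}\le Ch .
\end{equation}
We treat the two problems separately.

\smallskip
\emph{Cauchy problem.} Here $(2\mu+\lambda)\dv z=P-\tilde P$, so $\norm{\dv u}_\infty\le Ch$. Integrating the continuity equation along the flow gives the result.

\smallskip
\emph{Dirichlet problem.} Conservation of mass gives
\begin{equation}\label{infth}
\inf_\Omega\theta\le\int\rho\theta\Big/\int\rho_0\le CY .
\end{equation}
By $H^2$ regularity for the Neumann problem and Lemma \ref{lemF},
\[
\norm\theta_\infty+\norm{\nabla\theta}_6\le CY+C\norm{\Delta\theta}_2\le Ch .
\]
Let $\xi=\log(1+\rho)$ and $A=e+\norm\rho_\infty+\norm{\nabla\xi}_q$. Since $|\nabla P|\le R\rho|\nabla\theta|+R(\theta+\rho\theta)|\nabla\xi|$, Lemma \ref{lame}(1) yields
\[
\norm{\nabla P}_q\le ChA,\qquad\norm{\nabla^2u}_q\le C\big(\norm{\rho\dot u}_q+\norm{\nabla P}_q\big)\le ChA .
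\]
Combining \eqref{vh} with \eqref{zinf} for $k=Rp$, we get
\[
\norm{\nabla u}_\infty\le Ch+Cp\log(e+ChA/p)\le Ch+Cp\log A .
\]
Differentiating $\dot\xi=-\frac\rho{1+\rho}\dv u$ in space gives $|(\nabla\xi)^\cdot|\le C|\nabla u||\nabla\xi|+C|\nabla^2u|$. Together with the continuity equation, this implies
\[
A'\le C\norm{\nabla u}_\infty A+C\norm{\nabla^2u}_q\le C(h+p\log A)A .
\]
Thus $(\log A)'\le Ch+Cp\log A$. Gronwall's inequality and \eqref{assume} give $\log A\le C_*N$.
\end{proof}

\begin{lem}\label{lemM}
Under \eqref{assume}, we have $M\le C_*N^2$.
\end{lem}

\begin{proof}
Let $x\in\Omega$ and $\Omega_1=\Omega\cap B_1(x)$. By \eqref{pt} and H\"older's inequality,
\[
\norm{\Delta\theta}_{L^{3/2}(\Omega_1)}\le C\norm{\rho\Theta}_{L^3(\Omega_1)}^{1/2}Y^{1/2}+C\norm U_2+C\norm U_3^2\le CN .
\]
Lemma \ref{lemF} gives $\norm{\Delta\theta}_2^2\le C(1+\norm\rho_\infty)MN$. Put $\delta=(e+\norm{\Delta\theta}_2^2)^{-1}$. By Lemma \ref{lemrho}, $\log(1/\delta)\le C_*(N+\log M)$. Splitting the following integral at $|x-y|=\delta$, we obtain
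\begin{equation}\label{J}
J:=\sup_{x\in\Omega}\int_{\Omega_1}\frac{|\Delta\theta(y)|}{|x-y|}\,dy\le C\delta^{1/2}\norm{\Delta\theta}_2+CN\log^{1/3}\frac1\delta\le C_*N(N+\log M).
\end{equation}

If $\Omega$ is bounded, its Neumann function is bounded by $C|x-y|^{-1}$. The oscillation of $\theta$ is then at most $CJ$, and \eqref{infth} gives $\norm\theta_\infty\le CN+CJ$.

If $\Omega=\R^3$, Green's formula on unit balls and Sobolev's inequality give
\[
\norm{\theta-\tilde\theta}_\infty\le C\norm{\nabla\theta}_2+CJ .
\]
To estimate $\nabla\theta$, take $\psi=\theta-\tilde\theta$ in \eqref{w2}:
\[
\kappa\norm{\nabla\theta}_2^2\le CM\norm{\nabla u}_2^2+CM\norm{\rho(\theta-\tilde\theta)}_2\norm{\nabla u}_2+c_v\norm{\sqrt\rho\dot\theta}_2\norm{\sqrt\rho(\theta-\tilde\theta)}_2 .
\]
Here $|\rho(\theta-\tilde\theta)|\le C|U|$ and $\norm{\sqrt\rho\dot\theta}_2^2\le MN$. By \eqref{flow}, $\norm{\sqrt\rho(\theta-\tilde\theta)}_2^2\le C_*MN$. Therefore $\norm{\nabla\theta}_2^2\le C_*MN$.

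In both cases we use \eqref{J} and take the supremum over $t$, recalling that $\theta$ is continuous. Since $\log M\le2M^{1/2}$,
\[
M\le C_*\big((MN)^{1/2}+N^2+N\log M\big)\le C_*\big(NM^{1/2}+N^2\big).
\]
The lemma follows by Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Lemma \ref{lemM} and Corollary \ref{corN} give
\[
M\le C_*N^2\le C_*M^{1/2}.
\]
Hence $M\le C_*$, and then $N\le C_*$. By Lemma \ref{lemrho}, $\norm{\rho(t)}_\infty\le C_*$ on $[0,T]$. These bounds do not depend on $T<T^*$, so the density and the temperature are bounded on $\Omega\times[0,T^*)$. This contradicts Lemma \ref{cont}. Thus \eqref{assume} is impossible, and \eqref{goal1} holds. \qed

\section{Proof of Theorem \ref{thm2}}\label{s4}

We show that the pressure also controls the temperature from below. The comparison argument is standard. For lower bounds on the temperature of weak solutions, see \cite{MV}.

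\begin{lem}\label{lower}
Assume that $\mu_b>0$ and $\inf_\Omega\theta_0>0$. Then, on $\Omega\times[0,T^*)$,
\[
\theta\ge m(t):=\frac12\Big(\inf_\Omega\theta_0\Big)\exp\Big(-\int_0^tk\,ds\Big),\qquad k:=\frac{R\norm P_\infty}{4c_v\mu_b}.
\]
\end{lem}

\begin{proof}
Since $P\ge0$,
\[
Q-P\dv u\ge\mu_b(\dv u)^2-P\dv u\ge-\frac{P^2}{4\mu_b}\ge-c_vk\rho\theta .
\]
As $m'=-km$, the temperature equation gives
\[
c_v\rho(\theta-m)^\cdot-\kappa\Delta(\theta-m)\ge-c_vk\rho(\theta-m).
\]
Let $y=\max\{m-\theta,0\}$. If $\Omega=\R^3$, then $m\le\tilde\theta/2$, so $y$ has compact support, locally uniformly in time. Multiplying the last inequality by $y$ and integrating, we find
\[
\frac{c_v}2\frac d{dt}\int\rho y^2+\kappa\int|\nabla y|^2\le-c_vk\int\rho y^2\le0 .
\]
Since $y=0$ initially, it follows that $\rho y=0$ and $\nabla y=0$. In the whole space this gives $y=0$, because $y$ has compact support. In a bounded domain it gives $y=0$, because the total mass is positive.
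\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $T^*<\infty$ and $\int_0^{T^*}\norm P_\infty\,dt<\infty$. By Lemma \ref{lower}, there is a constant $m_*>0$ such that $\theta\ge m_*$ on $\Omega\times[0,T^*)$. Consequently,
\[
\rho(1+\theta)\le R^{-1}(1+m_*^{-1})P .
\]
The integral in \eqref{goal1} is then finite, which contradicts Theorem \ref{thm1}.
\end{proof}

\end{document}
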